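\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Proof That Marked Dyson Symbols\\[4pt]
Are Counted by Moments of Cranks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.}
Chen, Ji and Shen proved that Garvan's symmetrized crank moment $\mu_{2k}(n)$ counts the $(k+1)$-marked Dyson symbols of $n$. Their proof composes four bijections, one of them taken from the theory of marked Durfee symbols. In this paper, we replace these bijections by one induction, whose step deletes an entry equal to $1$ or subtracts $1$ from every entry. The argument starts from the definitions and proves the theorem in its most refined form, with all cranks and balanced numbers prescribed. We also recover their congruences for the full crank function and for $\mu_{2k}(n)$ modulo powers of a prime $p\geq 5$, without any upper bound on $k$.

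\section{Introduction}

The rank of a partition was introduced by Dyson \cite{Dyson-1944}, and the crank by Andrews and Garvan \cite{AG}, in order to explain Ramanujan's congruences. Let $\lambda$ be a nonempty partition with exactly $a$ ones and exactly $j$ parts greater than $a$. Its crank is
\[
c(\lambda)=\begin{cases}\lambda_1,&\text{if } a=0,\\ j-a,&\text{if } a>0.\end{cases}
\]
For $n\geq 2$, write $M(m,n)$ for the number of partitions of $n$ with crank $m$. By \cite{AG},
\begin{equation}\label{sym}
M(m,n)=M(-m,n).
\end{equation}

Andrews \cite{Andrews} showed that the $2k$-th symmetrized moment of the rank counts $(k+1)$-marked Durfee symbols. Combinatorial proofs were later found by Ji \cite{Ji} and Kur\c{s}ung\"oz \cite{Kur}. The corresponding moment of the crank, due to Garvan \cite{Garvan-2011}, is
\begin{equation}\label{mu}
\mu_{2k}(n)=\sum_{m=-\infty}^{\infty}\binom{m+k-1}{2k}M(m,n).
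\end{equation}
Chen, Ji and Shen \cite{CJS} defined marked Dyson symbols and proved that $\mu_{2k}(n)$ counts the $(k+1)$-marked Dyson symbols of $n$. They obtained this from a finer enumeration by cranks and balanced numbers, which also led them to infinite families of congruences.

Their proof, the only earlier one known to us, follows the method of \cite{Ji} and uses four bijections. The first is Dyson's encoding of partitions \cite{Dyson-1989}. The second, defined in four cases, reverses the sign of a crank. The third passes to an auxiliary class of strict symbols. It rests on \cite[Theorem 2.4]{Ji}, whose inverse map requires a labeling of the parts and two inductions. The fourth merges a strict symbol into a Dyson symbol, and is inverted by repeated splitting.

In this paper, we prove the finer enumeration without these bijections and without strict symbols. We first drop the conditions on the leading entry of a symbol, which only account for a factor $1-q$. The resulting arrays have the same generating function as pairs of partitions with $a$ and $j$ parts, for suitable $a$ and $j$. Sorting the arrays by their ones reduces this claim to the identity
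\[
q^{a+j}+(1-q^a)+q^a(1-q^j)=1.
\]
The numbers $a$ and $j$ then turn out to be those in the definition of the crank. This argument, given in Section 2, quotes no earlier result. Unlike the proof in \cite{CJS}, it does not produce an explicit bijection. Section 3 deduces the interpretation of $\mu_{2k}(n)$, and Section 4 deduces the congruences. These two deductions follow \cite{CJS}, except that one count now serves for both and the bound on $k$ in the congruences is removed.

Some ingredients of Section 2 are well known. Deleting a $1$ or subtracting $1$ from each part is the classical way to count partitions with a given number of parts. Balanced parts are due to Ji \cite{Ji}. What we call the type of a pair of partitions is a count of unmatched brackets, as in the work of Greene and Kleitman \cite{GK}. The form of the crank generating function at which we arrive goes back to \cite{AG,Dyson-1989,Garvan-1988}.

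\section{Arrays and $k$-marked Dyson symbols}

In this section, we recall the definitions of \cite{CJS} and prove the following theorem. Here $F_k(m_1,\ldots,m_k,t_1,\ldots,t_{k-1};n)$ counts the $k$-marked Dyson symbols of $n$ with cranks $m_1,\ldots,m_k$ and balanced numbers $t_1,\ldots,t_{k-1}$.

\begin{thm}[Chen, Ji and Shen]\label{main}
Let $k,n\geq 1$, let $m_1,\ldots,m_k$ be integers, and let $t_1,\ldots,t_{k-1}$ be nonnegative integers. Put
\begin{equation}\label{d}
d=\sum_{i=1}^{k}|m_i|+2\sum_{i=1}^{k-1}t_i+k-1.
\end{equation}
Then $F_k(m_1,\ldots,m_k,t_1,\ldots,t_{k-1};n)$ equals the number of partitions of $n$ with crank $-d$.
\end{thm}

By the case $k=1$, this number is also $F_1(d;n)$. Summing over the $t_i$ therefore gives the enumeration by cranks alone \cite[Theorem 2.1]{CJS}:
\[
F_k(m_1,\ldots,m_k;n)=\sum_{t_1,\ldots,t_{k-1}\geq 0}
F_1\left(\sum_{i=1}^{k}|m_i|+2\sum_{i=1}^{k-1}t_i+k-1;\,n\right).
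\]

Write $\ell(\lambda)$ for the number of parts of a partition $\lambda$. A {\it $k$-array}
\[
\eta=\begin{pmatrix}
\alpha^{(k)}&&\alpha^{(k-1)}&\cdots&&\alpha^{(1)}\\
&p_{k-1}&&\cdots&p_1&\\
\beta^{(k)}&&\beta^{(k-1)}&\cdots&&\beta^{(1)}
\end{pmatrix}
\]
consists of integers $p_{k-1}\geq\cdots\geq p_1\geq 1$ and partitions $\alpha^{(i)},\beta^{(i)}$, possibly empty, whose parts lie in $[p_{i-1},p_i]$. Here $p_0=1$ and $p_k=\infty$. The pair $(\alpha^{(i)},\beta^{(i)})$ is the {\it $i$-th vector}. The {\it entries} of $\eta$ are $p_1,\ldots,p_{k-1}$ and the parts of the $2k$ partitions. Their sum is the {\it size} $\|\eta\|$.

Let $\gamma=\alpha^{(k)}$ if $\alpha^{(k)}$ is nonempty, and $\gamma=\beta^{(k)}$ otherwise. A {\it $k$-marked Dyson symbol} is a $k$-array such that
\begin{equation}\label{lead}
\begin{cases}
\gamma_1=\gamma_2,&\text{if }\ell(\gamma)\geq 2,\\
\gamma_1=p_{k-1},&\text{if }\ell(\gamma)=1,\\
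p_{k-1}=\max\{\alpha_1^{(k-1)},\beta_1^{(k-1)},p_{k-2}\},&\text{if }\ell(\gamma)=0\text{ and }k\geq 2,
\end{cases}
\end{equation}
where missing parts are omitted from the maximum.\footnote{The term $p_{k-2}$ is not written in \cite{CJS}. It matters only when the $(k-1)$-th vector is also empty, in which case the maximum in \cite{CJS} is undefined. This case cannot be discarded: $\mu_4(2)=1$, and the only $3$-array of weight $2$ has $p_2=p_1=1$ and three empty vectors.}

Let $(\alpha,\beta)$ be any pair of partitions, and examine $\beta_1,\beta_2,\ldots$ in turn. Call $\beta_i$ {\it balanced} if $\alpha$ has exactly as many parts exceeding $\beta_i$ as there are unbalanced parts among $\beta_1,\ldots,\beta_{i-1}$, and {\it unbalanced} if not. Let $b(\alpha,\beta)$ be the number of balanced parts.

The {\it $i$-th crank} of a $k$-array is $c_i=\ell(\alpha^{(i)})-\ell(\beta^{(i)})$. For $i<k$, its {\it $i$-th balanced number} $b_i$ is $b(\alpha^{(i)},\beta^{(i)})$ if $c_i\geq 0$, and $b(\beta^{(i)},\alpha^{(i)})$ if $c_i<0$. Set
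\[
l=\sum_{i=1}^k\max\{\ell(\alpha^{(i)}),\ell(\beta^{(i)})\},\quad
s=\sum_{i=1}^k\min\{\ell(\alpha^{(i)}),\ell(\beta^{(i)})\},\quad
D=\sum_{i=1}^{k-1}b_i,
\]
so that $s\geq D$. The {\it weight} of $\eta$ is
\[
|\eta|=\|\eta\|+(l+D+k-1)(s-D),
\]
and a symbol of weight $n$ is called a symbol of $n$. For example,
\[
\begin{pmatrix}(4,4)&&(3,2,1)\\ &3&\\ (5)&&(3,1)\end{pmatrix}
\]
is a $2$-marked Dyson symbol with $c_1=c_2=b_1=1$. It has size $26$ and weight $26+7\cdot 2=40$.

To prove Theorem \ref{main}, we sort arrays by type. If $(\alpha,\beta)$ has $u$ unbalanced parts, its {\it type} is
\[
(h,t)=(\ell(\alpha)-u,\ \ell(\beta)-u).
\]
Thus $t=b(\alpha,\beta)$ and $h-t=\ell(\alpha)-\ell(\beta)$. We need three observations.

\begin{itemize}
\item[(A)] We have $h\geq 0$ (compare \cite[Proposition 2.3]{Ji}). Indeed, let $g_i$ count the parts of $\alpha$ exceeding $\beta_i$, let $u_i$ count the unbalanced parts among $\beta_1,\ldots,\beta_i$, and put $g_0=u_0=0$. If $u_{i-1}\leq g_{i-1}$, then $u_{i-1}\leq g_i$, and $\beta_i$ is unbalanced only if the latter inequality is strict. Hence $u_i\leq g_i\leq\ell(\alpha)$ for all $i$.

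\item[(B)] Appending a $1$ to $\alpha$ does not affect which parts are balanced, since $1$ exceeds no part of $\beta$. The type becomes $(h+1,t)$. So by (A), a pair with $h=0$ has no $1$ in $\alpha$.

\item[(C)] Suppose that $\alpha$ has no $1$, and append a $1$ to $\beta$. The earlier parts are unaffected. Every part of $\alpha$ exceeds the new part, so the new part is balanced if and only if $h=0$. The type becomes $(0,t+1)$ if $h=0$, and $(h-1,t)$ if $h>0$.
\end{itemize}

The {\it type} of a $k$-array is the sequence $\sigma=((h_1,t_1),\ldots,(h_{k-1},t_{k-1}))$, where $(h_i,t_i)$ is the type of $(\alpha^{(i)},\beta^{(i)})$, taken in this order whatever the sign of $c_i$. Color black the unbalanced parts of these $k-1$ pairs and all parts of $\beta^{(k)}$. Color every other entry white. Let $\mathcal A_\sigma(a,j)$ be the set of arrays of type $\sigma$ with $a$ white and $j$ black entries. For $i<k$, the $i$-th vector and $p_i$ together have $h_i+t_i+1$ more white entries than black ones. So every array in $\mathcal A_\sigma(a,j)$ satisfies
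\begin{equation}\label{excess}
a-j=c_k+|\sigma|,\qquad\text{where}\quad |\sigma|=\sum_{i=1}^{k-1}(h_i+t_i+1).
\end{equation}

Partitions with exactly $a$ parts have the generating function
\[
P_a=\frac{q^a}{(1-q)(1-q^2)\cdots(1-q^a)},
\]
where $P_0=1$. Note that $qP_{a-1}=(1-q^a)P_a$ for $a\geq 1$.

\begin{thm}\label{product}
Let $\sigma$ be a sequence of $k-1$ pairs of nonnegative integers. If $j\geq 0$ and $a\geq j+|\sigma|$, then
\[
\sum_{\eta\in\mathcal A_\sigma(a,j)}q^{\|\eta\|}=P_aP_j.
\]
\end{thm}

\begin{proof}
Call the sum $G$. We use induction on $a+j$, for all $k$ and $\sigma$ at once. If $k=1$, the arrays are the pairs of partitions with $a$ and $j$ parts, so $G=P_aP_j$. Let $k\geq 2$, so that $a\geq 1$. Write $(\alpha,\beta)$ for the first vector and $(h,t)$ for its type.

All entries outside the first vector are at least $p_1$. So if some entry is $1$ but neither $\alpha$ nor $\beta$ has a $1$, then $p_1=1$ and $\alpha=\beta=\emptyset$. Hence each array falls into exactly one of three cases.

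\medskip
\noindent Case 1: No entry is $1$. Subtracting $1$ from every entry preserves all comparisons between entries, and is a bijection onto $\mathcal A_\sigma(a,j)$. This case contributes $q^{a+j}G$.

\medskip
\noindent Case 2: One of the conditions in the first column below holds.
\begin{center}
\begin{tabular}{l|c|c}
condition & it forces & $(h,t)$ becomes\\ \hline
$\alpha$ ends with a $1$ & $h>0$ & $(h-1,t)$\\
$\alpha$ has no $1$, $\beta$ ends with a balanced $1$ & $h=0<t$ & $(0,t-1)$\\
$\alpha=\beta=\emptyset$ and $p_1=1$ & $h=t=0$ & (removed)
\end{tabular}
\end{center}
The second column follows from (A)--(C), so $\sigma$ determines which row applies. Delete the white $1$ named in that row; in the last row, delete the empty vector as well. The result lies in $\mathcal A_{\sigma'}(a-1,j)$, where $\sigma'$ is obtained from $\sigma$ as in the third column. Conversely, restoring the $1$ in any array of $\mathcal A_{\sigma'}(a-1,j)$ gives an array of type $\sigma$ satisfying the condition. This follows from (B) in the first row, follows from (B) and (C) in the second, and is immediate in the third. Since $|\sigma'|=|\sigma|-1$, the induction hypothesis applies, and this case contributes
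\[
qP_{a-1}P_j=(1-q^a)P_aP_j.
\]

\noindent Case 3: $\alpha$ has no $1$, and $\beta$ ends with an unbalanced $1$. This entry is black, so suppose first that $j\geq 1$. Let $\sigma''$ be $\sigma$ with $(h,t)$ replaced by $(h+1,t)$. By (C), deleting the entry is a bijection onto the set of arrays in $\mathcal A_{\sigma''}(a,j-1)$ with no $1$ in $\alpha$. By (B), the other arrays in $\mathcal A_{\sigma''}(a,j-1)$ are exactly those obtained from $\mathcal A_\sigma(a-1,j-1)$ by appending a $1$ to $\alpha$. Since $|\sigma''|=|\sigma|+1$, the induction hypothesis applies to both sets, and this case contributes
\[
q\,(P_aP_{j-1}-qP_{a-1}P_{j-1})=q^a(1-q^j)P_aP_j.
\]
The right-hand side is also correct for $j=0$, when the case is empty.

\medskip
Adding the three contributions gives $G=q^{a+j}G+(1-q^{a+j})P_aP_j$. Hence $G=P_aP_j$.
\end{proof}

For example, take $\sigma=((0,0))$, $a=2$ and $j=1$. The arrays of size $6$ in Cases 1, 2 and 3 are, respectively,
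\[
\begin{pmatrix}(2)&&\emptyset\\ &2&\\ (2)&&\emptyset\end{pmatrix},\qquad
\begin{pmatrix}(v)&&\emptyset\\ &1&\\ (5-v)&&\emptyset\end{pmatrix}\ (1\leq v\leq 4),\qquad
\begin{pmatrix}\emptyset&&(2)\\ &3&\\ \emptyset&&(1)\end{pmatrix}.
\]
There are six of them, in agreement with $P_2P_1=q^3+2q^4+4q^5+6q^6+\cdots$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $j\geq 0$ and put $a=j+d$. Let $S$ be the set of all $k$-arrays with cranks $m_i$, balanced numbers $t_i$, and $s-D=j$. Since $l-s=\sum|m_i|$, we have $l+D+k-1=a$. Thus each $\eta\in S$ has $a+j$ entries and weight $\|\eta\|+aj$. If $a=0$ the weight is $0$, so we may assume that $a\geq 1$.

We claim that $S$ has size generating function $P_aP_j$. When $m_i\neq 0$, interchanging $\alpha^{(i)}$ and $\beta^{(i)}$ reverses the sign of $m_i$ and preserves the size, $s$, and all balanced numbers. So for this claim we may assume that every $m_i\geq 0$. Let $\sigma$ consist of the pairs $(m_i+t_i,t_i)$ for $i<k$, so that $|\sigma|=d-m_k\leq a-j$. An array in $S$ has type $\sigma$ and $s-D=j$ black entries, so it lies in $\mathcal A_\sigma(a,j)$. Conversely, an array in $\mathcal A_\sigma(a,j)$ has $c_i=m_i$ and $b_i=t_i$ for $i<k$, has $c_k=m_k$ by \eqref{excess}, and therefore has $s-D=j$. Hence $S=\mathcal A_\sigma(a,j)$, and Theorem \ref{product} gives the claim.

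Now let the $m_i$ be arbitrary again. Define the {\it leading entry} of $\eta\in S$ to be $\gamma_1$, or $p_{k-1}$ if $\gamma$ is empty. (In the latter case $k\geq 2$, because $\eta$ has an entry.) Adding $1$ to the leading entry changes no length and none of the first $k-1$ vectors, so it is an injection of $S$ into itself. Condition \eqref{lead} says that the leading entry is as small as the other entries allow, that is, $\eta$ is not in the image. So the $k$-marked Dyson symbols in $S$ have weight generating function
\[
(1-q)\,q^{aj}P_aP_j=q^a\cdot\frac{1}{(1-q^2)\cdots(1-q^a)}\cdot q^{aj}P_j.
\]
The three factors on the right generate $a$ ones, any number of parts from $\{2,\ldots,a\}$, and exactly $j$ parts greater than $a$. Together they generate the partitions with $a$ ones and crank $j-a=-d$. A nonempty partition with crank $-d\leq 0$ has at least one $1$, so summing over $j$ completes the proof.
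\end{proof}

\section{The interpretation of $\mu_{2k}(n)$}

In this section, we sum Theorem \ref{main} over all cranks and balanced numbers to obtain \cite[Theorem 3.1]{CJS}.

\begin{thm}[Chen, Ji and Shen]\label{moment}
If $k\geq 1$ and $n\geq 2$, then there are exactly $\mu_{2k}(n)$ $(k+1)$-marked Dyson symbols of $n$.
\end{thm}

\begin{proof}
By Theorem \ref{main} and \eqref{sym}, each tuple $(m_1,\ldots,m_{k+1},t_1,\ldots,t_k)$ accounts for $M(d,n)=M(-d,n)$ symbols, where
\[
d=|m_{k+1}|+\sum_{i=1}^k(|m_i|+2t_i+1).
\]
For $v\geq 1$, the equation $|m|+2t+1=v$ has $v$ integer solutions with $t\geq 0$, given by $m=1-v,3-v,\ldots,v-1$. Since $\sum_{v\geq 1}vx^v=x/(1-x)^2$, the sums of $x^d$ over the tuples with $m_{k+1}>0$ and over those with $m_{k+1}\leq 0$ are, respectively,
\begin{align}
\frac{x^{k+1}}{(1-x)^{2k+1}}&=\sum_{d\geq 1}\binom{d+k-1}{2k}x^d,\label{pos}\\
\frac{x^{k}}{(1-x)^{2k+1}}&=\sum_{d\geq 0}\binom{d+k}{2k}x^d=\sum_{d\geq 0}\binom{-d+k-1}{2k}x^d.\label{neg}
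\end{align}
Thus the tuples of the first kind give the terms of \eqref{mu} with $m=d>0$, and those of the second kind give the terms with $m=-d\leq 0$.
\end{proof}

For example, the partitions of $5$ have cranks $5,3,1,0,-1,-3,-5$. So among the $2$-marked Dyson symbols of $5$, there are $10+3+0=13$ with $c_2>0$ and $0+1+6+15=22$ with $c_2\leq 0$. The total is $\mu_2(5)=35$.

\section{Congruences for $\mu_{2k}(n)$}

In this section, we derive the congruences of \cite{CJS}. The {\it full crank} of a $k$-marked Dyson symbol is defined there as $l-s+2D+k-1$ if $c_k>0$, and as the negative of this number if $c_k\leq 0$. Let $NC_k(m;n)$ count the $k$-marked Dyson symbols of $n$ with full crank $m$, and let $NC_k(i,t;n)$ count those with full crank congruent to $i$ modulo $t$.

\begin{thm}\label{cong}
Let $p\geq 5$ be a prime, and let $k$ and $r$ be positive integers. There are infinitely many non-nested arithmetic progressions $An+B$ on which
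\[
NC_k(i,p^r;An+B)\equiv 0\pmod{p^r}\qquad\text{for all } 0\leq i<p^r.
\]
\end{thm}

Replacing $k$ by $k+1$, summing over $i$ and applying Theorem \ref{moment} gives the following.

\begin{thm}\label{cong-mu}
Let $p\geq 5$ be a prime, and let $k$ and $r$ be positive integers. There are infinitely many non-nested arithmetic progressions $An+B$ on which $\mu_{2k}(An+B)\equiv 0\pmod{p^r}$.
\end{thm}

In \cite{CJS}, these two theorems are proved for $k\leq (p+1)/2$ and $k\leq (p-1)/2$, respectively. Congruences for crank moments can also be obtained from quasimodular forms; see Rhoades \cite{Rhoades}. To prove Theorem \ref{cong}, we first read off \cite[Theorem 4.3]{CJS} from the count in Section 3.

\begin{thm}[Chen, Ji and Shen]\label{full}
If $k\geq 1$, $n\geq 2$ and $m$ is an integer, then
\[
NC_k(m;n)=\binom{m+k-2}{2k-2}M(m,n).
\]
\end{thm}

\begin{proof}
In the notation of \eqref{d}, the full crank is $d$ if $m_k>0$, and $-d$ if $m_k\leq 0$. The counts \eqref{pos} and \eqref{neg} hold for $k=0$ as well. Used with $k-1$ in place of $k$, they show that exactly $\binom{m+k-2}{2k-2}$ tuples give full crank $m$. Each tuple accounts for $M(m,n)$ symbols, by Theorem \ref{main} and \eqref{sym}.
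\end{proof}

As in \cite{CJS}, the arithmetic input is a theorem of Mahlburg \cite{Mahlburg}. Here $M(m,t;n)$ counts the partitions of $n$ with crank congruent to $m$ modulo $t$.

\begin{thm}[Mahlburg]\label{mahlburg}
Let $p\geq 5$ be a prime, and let $R$ and $r$ be positive integers. There are infinitely many non-nested arithmetic progressions $An+B$ on which $M(m,p^R;An+B)\equiv 0\pmod{p^r}$ for all $0\leq m<p^R$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{cong}]
Put $f(m)=\binom{m+k-2}{2k-2}$. Let $p^e$ be the highest power of $p$ dividing $(2k-2)!$, and let $R=r+e$. Since $(2k-2)!\,f$ is a polynomial with integer coefficients, $f(m)$ modulo $p^r$ depends only on $m$ modulo $p^R$. So for $n\geq 2$, Theorem \ref{full} gives
\[
NC_k(i,p^r;n)\equiv\sum_{\substack{0\leq m<p^R\\ m\equiv i\ (\mathrm{mod}\ p^r)}}f(m)\,M(m,p^R;n)\pmod{p^r}.
\]
Every term on the right is divisible by $p^r$ on the progressions of Theorem \ref{mahlburg}. These progressions contain neither $0$ nor $1$, since the number of partitions is divisible by $p$ along them. This proves the theorem.
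\end{proof}

\end{document}
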